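\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean Field Equations on arbitrary domains]{Existence and uniqueness for Mean Field Equations on arbitrary bounded domains: the exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

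\begin{abstract}
We study the mean field equation
\[
-\Delta u=\rho\,\frac{e^u}{\int_\Om e^u},\qquad u\in H^1_0(\Om),
\]
on a bounded domain $\Om\subset\R^2$. For domains of class $C^1$, Bartolucci and Lin proved uniqueness and nondegeneracy for $\rho\le8\pi$, together with a criterion for solvability at $\rho=8\pi$. We determine all the bounded domains on which these results hold. Once irregular boundary points are admitted as concentration points, they hold on every bounded domain except for one explicit one-parameter family of domains with two cusps, up to similarities and polar sets. On these domains all three statements fail at $\rho=8\pi$, where the solutions form an explicit curve. The classification covers weights with general singular sources. We also obtain the optimal lower bound for the first eigenvalue of the linearized problem, and a monotonicity formula whose limit is given by the quantity in the solvability criterion.
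\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Om\subset\R^2$ be a bounded domain, that is, a bounded connected open set. Functions in $H^1_0(\Om)$ are always extended by zero. Given a weight $h\ge0$ and $\rho>0$, the critical points of
\[
J_\rho(u)=\frac12\int_\Om|\nabla u|^2-\rho\log\int_\Om he^u
\]
are the weak solutions of
\begin{equation}\label{mfe}
-\Delta u=\rho\,\frac{he^u}{\int_\Om he^u}\quad\text{in }\Om,\qquad u\in H^1_0(\Om).
\end{equation}
For a solution $u$ we write $\lambda=\rho/\int_\Om he^u$, $V=\lambda he^u$ and
\[
\Lambda(u)=\inf_{\eta\in H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla\eta|^2}{\int_\Om V(\eta-\bar\eta)^2},\qquad \bar\eta=\frac1\rho\int_\Om V\eta .
\]
The first eigenvalue of the linearized problem is positive exactly when $\Lambda(u)>1$.

Suppose first that $h\equiv1$. Then \eqref{mfe} arises in Onsager's theory of two-dimensional turbulence \cite{CLMP}. In that context $\Om$ is said to be of first kind if there is no solution at $\rho=8\pi$, and of second kind otherwise. Let $G_q$ be the Green's function with pole $q$, let $\widetilde G_q=G_q+\frac1{2\pi}\log|\cdot-q|$, and let $\gamma(q)=\widetilde G_q(q)$ be the Robin function. Set
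\begin{equation}\label{D1}
\cD(q)=\lim_{\ve\to0}\Big(\int_{\Om\setminus B_\ve(q)}e^{8\pi G_q}-\frac{\pi e^{8\pi\gamma(q)}}{\ve^2}\Big).
\end{equation}
At a critical point of $\gamma$ this is $e^{8\pi\gamma(q)}$ times the quantity $D(q)$ of \cite{BL}. At the other points of $\Om$ it is $+\infty$. The following theorem is due to Bartolucci and Lin \cite{BL}. The simply connected case goes back to Suzuki \cite{Su} and to Chang, Chen and Lin \cite{CCL}.

\begin{thm}\label{ThmA}
Let $\Om$ be of class $C^1$ and $h\equiv1$. For $\rho\le8\pi$ problem \eqref{mfe} has at most one solution $u$, and $\Lambda(u)>1$. There is a solution at $\rho=8\pi$ if and only if $\cD>0$ at a maximum point of $\gamma$.
\end{thm}

Singular sources were treated in \cite{BL2,BGJM,BJL,BYZ}. In the simply connected case, finitely many corners of angle less than $2\pi$ are allowed \cite{CCL,BJL}. The regularity of $\pa\Om$ enters through the Hopf lemma and through the blow-up analysis. Bartolucci and Malchiodi \cite{BMa} point out that without it the validity of Theorem \ref{ThmA} is unknown, even for Lipschitz domains. Our aim is to answer the following question.

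\smallskip
\textbf{Q:} On which bounded domains does Theorem \ref{ThmA} hold?
\smallskip

Two new phenomena appear. The first is that solutions may concentrate on the boundary. We call $q\in\R^2$ a \emph{pole} of $\Om$ if there is a nonnegative $G_q\in L^1(\R^2)$ such that
\begin{equation}\label{pole}
\min(G_q,t)\in H^1_0(\Om)\ \text{ for all }t>0,\qquad -\Delta G_q=\delta_q-\sigma_q\ \text{ in }\R^2,
\end{equation}
where $\sigma_q\ge0$ is a measure on $\pa\Om$ with $\sigma_q(\{q\})=0$. Then $\widetilde G_q=\frac1{2\pi}\int\log|\cdot-y|\,d\sigma_q(y)$ is subharmonic and finite away from $q$, so $\sigma_q$ charges no polar set. By the domination principle, $\sigma_q$ is the balayage of $\delta_q$ onto $\R^2\setminus\Om$ (see \cite{Do} for the potential theory used here). Hence $G_q$ is unique, and the poles are the points of $\Om$ together with the boundary points that are irregular for the Dirichlet problem. We define $\gamma(q)\in[-\infty,\infty)$ and $\cD(q)$ at every pole by the formulas above.

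The second phenomenon is the loss of uniqueness. For $0<\kappa<1$ and $z$ in the unit disc $B_1\subset\mathbb C$, put
\[
g_\kappa(z)=\int_0^z\frac{1+s^2}{(1-\kappa^2s^2)^2}\,ds,\qquad \Om_\kappa=g_\kappa(B_1),\qquad \beta_\pm(z)=\frac{z\mp\kappa}{1\mp\kappa z}.
\]
The map $g_\kappa$ is univalent, and $\Om_\kappa$ has inward cusps at $g_\kappa(\pm i)$. Since \eqref{mfe} does not see polar sets, we also let $\widehat\Om$ be the union of all open discs $B$ such that $B\setminus\Om$ is polar.

\begin{theorem}\label{Thm1.1}
Let $\Om\subset\R^2$ be any bounded domain and let $h\equiv1$. For $\rho<8\pi$ problem \eqref{mfe} has exactly one solution $u$, and $\Lambda(u)>1$. At $\rho=8\pi$ there are two cases.
\begin{itemize}
\item[(a)] If $\widehat\Om$ is not similar to any $\Om_\kappa$, there is at most one solution $u$, and $\Lambda(u)>1$. It exists if and only if $\cD(q)>0$ at every pole $q$.
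\item[(b)] If $\widehat\Om=\Om_\kappa$, the solutions are exactly the functions given by
\begin{equation}\label{family}
u_\tau(g_\kappa(z))=-2\log\big(\tau|\beta_+(z)|^2+(1-\tau)|\beta_-(z)|^2\big),\qquad0<\tau<1.
\end{equation}
They all satisfy $\Lambda(u_\tau)=1$, and $\cD(g_\kappa(\pm\kappa))=0$.
\end{itemize}
\end{theorem}

Case (a) contains all Lipschitz domains, and all domains, of finite or infinite connectivity, for which $\widehat\Om$ is not simply connected. Boundary poles cannot be omitted: the punctured disc has no solution at $8\pi$, although $\cD=+\infty$ at all of its points.

We prove the theorem for general weights. Our only assumption is the following.
\begin{itemize}
\item[(H)] There is a bounded simply connected domain $\Om^*\supset\Om$ on which $\log h$ is a difference of subharmonic functions. The negative part $\nu$ of the measure $\Delta\log h$ has mass $\nu(\Om^*)=4\pi\alpha<4\pi$, and $\int_\Om h<\infty$.
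\end{itemize}
The extension of $h$ across the holes is the hypothesis introduced in \cite{BL}, and the bound on $\nu$ is that of \cite{BJL}. For $h\equiv1$ we take for $\Om^*$ a large disc. Put
\[
\theta=1-\alpha,\qquad\rho_*=8\pi\theta .
\]
Let $\cP$ be the set of poles $q\in\Om^*$ such that $\nu=4\pi\alpha\delta_q$. This is no restriction if $\alpha=0$, and leaves at most one point if $\alpha>0$. For $q\in\cP$ we have
\begin{equation}\label{k}
he^{\rho_*G_q}=k\,|x-q|^{-2-2\theta},\qquad k=h\,|x-q|^{2\alpha}e^{\rho_*\widetilde G_q},
\end{equation}
where $\log k$ is subharmonic in $\Om^*$. The circular means of $k$ about $q$ decrease to $k(q)$ as the radius tends to $0$. Therefore the limit
\[
\cD(q)=\lim_{\ve\to0}\Big(\int_{\Om\setminus B_\ve(q)}he^{\rho_*G_q}-\frac{\pi k(q)}{\theta\,\ve^{2\theta}}\Big)
\]
exists in $(-\infty,+\infty]$, and it extends \eqref{D1}. We call the pair $(\Om,h)$ \emph{exceptional} if $\alpha=0$ and there are a conformal map $\Psi$ of $B_1$ onto $\widehat\Om$ and constants $C>0$, $0<\kappa<1$ such that
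\begin{equation}\label{exc}
h(\Psi)\,|\Psi'|^2=C\,|g_\kappa'|^2 .
\end{equation}
For $h\equiv1$ this says that $\widehat\Om$ is similar to $\Om_\kappa$. Thus Theorem \ref{Thm1.1} is a special case of the next result.

\begin{theorem}\label{Thm1.2}
Let $\Om$ be any bounded domain and assume {\rm(H)}.
\begin{itemize}
\item[(i)] For $\rho<\rho_*$ problem \eqref{mfe} has exactly one solution $u_\rho$, and $\Lambda(u_\rho)>1$.
\item[(ii)] If $(\Om,h)$ is not exceptional, there is at most one solution $u$ at $\rho=\rho_*$, and $\Lambda(u)>1$. It exists if and only if $\cD(q)>0$ for all $q\in\cP$.
\item[(iii)] If $(\Om,h)$ is exceptional, the solutions at $\rho=8\pi$ are exactly those given by \eqref{family} with $\Psi$ in place of $g_\kappa$. They satisfy $\Lambda=1$, and $\cD(\Psi(\pm\kappa))=0$.
\end{itemize}
\end{theorem}

For simply connected piecewise $C^2$ domains, and weights whose curvature has compact support, uniqueness and nondegeneracy up to $\rho_*$ are proved in \cite{BJL}; see also \cite{BGJM}. Under regularity assumptions on $\pa\Om$, the solvability criterion is proved in \cite{BL2} for positive Dirac sources, and in \cite{BYZ} for one negative source at which a criticality condition holds.

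Both parts of Theorem \ref{ThmA} have a quantitative form, which we have not found in the literature even for smooth domains and $h\equiv1$. For $0<\xi\le1$, let $2\Lambda_0(\xi)$ be the first Dirichlet eigenvalue of a cap of area $2\pi\xi$ on the unit sphere. Then $\Lambda_0(1)=1$, and $\Lambda_0(\xi)>1$ for $\xi<1$.

\begin{theorem}\label{Thm1.3}
Let $\Om$ be any bounded domain and assume {\rm(H)}.
\begin{itemize}
\item[(i)] Every solution with $\rho\le\rho_*$ satisfies $\Lambda(u)\ge\Lambda_0(\rho/\rho_*)$. For $h\equiv1$ and each $\rho\le8\pi$, this is the best bound valid for all domains.
\item[(ii)] The function $\rho\mapsto(1-\rho/\rho_*)\int_\Om he^{u_\rho}$ is nonincreasing on $(0,\rho_*)$, and, with the convention $\inf\emptyset=+\infty$,
\[
\lim_{\rho\nearrow\rho_*}\Big(1-\frac\rho{\rho_*}\Big)\int_\Om he^{u_\rho}=\max\big\{0,\,-\inf_{\cP}\cD\big\}.
\]
\end{itemize}
\end{theorem}

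The following consequence recovers the formulation of Theorem \ref{ThmA} in terms of maximum points.

\begin{corollary}\label{Cor1.4}
Let $\alpha=0$ and suppose that \eqref{mfe} has no solution at $\rho=8\pi$. Then exactly one $q\in\cP$ satisfies $\cD(q)\le0$. It is the unique maximum point of $R=he^{4\pi\gamma}$ on $\cP$, and
\[
\int_\Om h<2\pi R(q).
\]
\end{corollary}

\begin{remark}
In particular every domain with $|\Om|\ge2\pi\sup_\cP e^{4\pi\gamma}$ is of second kind. The constant $2\pi$ is optimal, because dumbbells made of two discs of different radii and a thin tube are of first kind \cite{CCL}.
\end{remark}

\begin{remark}
The limit $\kappa=0$ gives $g_0(z)=z+z^3/3$. The domain $g_0(B_1)$ has $\cD(0)=0$ \cite{CCL}, and it is singled out in \cite{BMa} as a case that the existing theory cannot decide. It is not exceptional, since $g_0'\,dz$ has one pole on the sphere while $g_\kappa'\,dz$ has two. So it is of first kind. Its Robin function satisfies $2\pi\gamma(g_0(z))=\log((1-|z|^2)|1+z^2|)$ and has a degenerate maximum. Thus the nondegeneracy of the maximum point, proved in \cite{BL} for $C^1$ domains, cannot be added to Corollary \ref{Cor1.4}.
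\end{remark}

The main step is to compare a solution directly with the function $\rho_*G_q$. We show that $\cD(q)\le0$ implies an isoperimetric inequality for the metric $he^{\rho_*G_q}|dx|^2$, so that $\rho_*G_q$ can be treated as a second solution. This replaces the sharp blow-up estimates and the construction of bubbling solutions used in \cite{CCL,BL}. Comparing two solutions along the level sets of their difference is the idea behind the sphere covering inequality of Gui and Moradifam \cite{GM}; see also \cite{GHM,BGJM}. Our treatment of the holes is adapted from \cite{BL}.

Section \ref{sec2} contains the isoperimetric inequalities. The comparison principle and the eigenvalue bound are proved in section \ref{sec3}, and the case of equality is classified in section \ref{sec4}. In section \ref{sec5} we analyze blow-up and complete the proofs.

\section{Bol's inequality on arbitrary domains}\label{sec2}

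From now on we assume (H). We also assume that $\Om=\widehat\Om$. This changes neither $H^1_0(\Om)$ nor the poles, and $\widehat\Om\subset\Om^*$ because $\Om^*$ is simply connected. Functions in $H^1_0(\Om)$ vanish quasi-everywhere outside $\Om$, so
\begin{equation}\label{inside}
\text{if $\eta\in H^1_0(\Om)$ and $\eta\ge c>0$ a.e.\ in an open set $O$, then $O\subset\Om$.}
\end{equation}

We use the Brezis--Merle estimate \cite{BM}: if $\mu\ge0$ is supported in a fixed bounded set and has mass at most $4\pi-\ve$, then $\exp(-\frac1{2\pi}\int\log|\cdot-y|\,d\mu(y))$ is bounded in $L^1_{\rm loc}$, uniformly in $\mu$. In particular $h\in L^s_{\rm loc}(\Om^*)$ for some $s>1$. We also use Huber's inequality \cite{Hu}.

\begin{thm}\label{ThmB}
Let $D$ be a smooth Jordan domain, and let $g$ be a difference of subharmonic functions near $\overline D$ with $(\Delta g)^-(D)<4\pi$. Then
\[
\Big(\int_{\pa D}e^{g/2}\Big)^2\ge\big(4\pi-(\Delta g)^-(D)\big)\int_De^g .
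\]
\end{thm}

By filling holes and summing over components, the same inequality holds for every smooth open set $\om\Subset D$. The next lemma passes from smooth sets to level sets.

\begin{lemma}\label{slice}
Let $O$ be a bounded open set, let $0\le X\in L^1(O)$, and let $F\ge0$ be continuous. Suppose that $\int_{\pa\om}\sqrt X\ge F(\int_\om X)$ for all smooth open $\om\Subset O$. Then, for $\eta\in H^1_0(O)$ and $0\le t_1<t_2$,
\[
\int_{\{t_1<\eta<t_2\}}\sqrt X\,|\nabla\eta|\ge\int_{t_1}^{t_2}F\Big(\int_{\{\eta>t\}}X\Big)dt .
\]
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(O)$ this follows from Sard's theorem and the coarea formula. Both sides pass to the limit along a sequence converging in $H^1$ and a.e. Indeed $\sqrt X\in L^2$, truncation is continuous in $H^1$, and the indicators of the level sets converge a.e.\ for all but countably many $t$.
\end{proof}

Theorem \ref{ThmB} allows $O=\Om$, $X=h$ and $F(s)=\sqrt{4\pi\theta s}$. By the usual P\'olya--Szeg\H o argument \cite{Ba}, the radial rearrangement $\eta^\sharp$ of $|\eta|$ with respect to $h\,dx$, on a disc of area $\int_\Om h$, satisfies $\theta\int|\nabla\eta^\sharp|^2\le\int|\nabla\eta|^2$. Moser's inequality \cite{Mo} then gives
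\begin{equation}\label{MT}
\log\int_\Om he^\eta\le\frac1{2\rho_*}\int_\Om|\nabla\eta|^2+\log\int_\Om h+C,\qquad\eta\in H^1_0(\Om).
\end{equation}
Hence weak convergence in $H^1_0(\Om)$ implies strong convergence of $\eta$ and of $e^\eta$ in $L^p(\Om,h\,dx)$ for every $p<\infty$. It follows that $J_\rho$ has a minimizer for $\rho<\rho_*$, and that the infimum $\Lambda(u)$ is attained. By Stampacchia's truncation argument in these spaces, every solution is bounded.

Solutions are nonnegative. Testing \eqref{mfe} with $\chi\min(u/\ve,1)$ and letting $\ve\to0$, we obtain
\begin{equation}\label{sub}
\int\nabla u\cdot\nabla\chi\le\int_\Om V\chi\qquad\text{for all bounded }\chi\in H^1(\R^2),\ \chi\ge0 .
\end{equation}
Thus $-\Delta u=V\mathbf 1_\Om-\sigma$ in $\R^2$, where $\sigma\ge0$ is a measure of mass $\rho$ on $\pa\Om$. We regard $V=\lambda he^u$ as a function on all of $\Om^*$, and put
\[
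m(\om)=\frac1{\rho_*}\int_\om V,\qquad\ell(\pa\om)=\frac{\sqrt2}{\rho_*}\int_{\pa\om}\sqrt V,\qquad I(s)=\sqrt{s(1-s)} .
\]
The function $I$ is strictly subadditive on $[0,1]$, and $I(s)=I(1-s)$. The next lemma is the Alexandrov--Bol inequality. We check that its classical proof \cite{Ba,Su} applies.

\begin{lemma}\label{jordan}
Let $u$ solve \eqref{mfe}, and let $D\Subset\Om^*$ be a smooth Jordan domain. Then
\[
2\Big(\int_{\pa D}\sqrt V\Big)^2\ge\Big(\int_DV\Big)\Big(8\pi-2\nu(D)-\int_DV\Big).
\]
\end{lemma}

\begin{proof}
Let $v\in H^1_0(D)$ solve $-\Delta v=V$. It is continuous on $\overline D$ and positive in $D$, and its level sets in $D$ are null. By \eqref{sub}, the function $g=\log V-v$ satisfies $-\Delta g\le\nu$ in $D$. Put $c=4\pi-\nu(D)$, $A(t)=\int_{\{v>t\}}e^g$ and $M(t)=\int_{\{v>t\}}V$. Then $dM=e^tdA$ and $\int_{\{t_1<v<t_2\}}|\nabla v|^2=\int_{t_1}^{t_2}M$.

Theorem \ref{ThmB}, Lemma \ref{slice} and the Cauchy--Schwarz inequality give $cA\le-MA'$ a.e. Since $A$ is nonincreasing, we have, as measures,
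\[
d\big(2ce^tA-2cM+M^2\big)=2e^t(cA\,dt+M\,dA)\le0 .
\]
Hence $2cA(0)\ge M(0)(2c-M(0))$. Finally $(\int_{\pa D}\sqrt V)^2\ge cA(0)$ by Theorem \ref{ThmB}.
\end{proof}

\begin{proposition}\label{bol}
Let $u$ solve \eqref{mfe} with $\rho\le\rho_*$. Let $D_0\Subset\Om^*$ be a smooth Jordan domain, and let $D_j\Subset D_0$, $j\ge1$, be an at most countable family of smooth Jordan domains with disjoint closures. Suppose that $\om=D_0\setminus\bigcup_{j\ge1}\overline{D_j}$ satisfies $|\om\setminus\Om|=0$. Then
\[
\sum_{j\ge0}\ell(\pa D_j)\ge I(m(\om)),
\]
and the inequality is strict if the family is not empty. In particular $\ell(\pa\om)\ge I(m(\om))$ for every smooth open set $\om\Subset\Om$.
\end{proposition}

\begin{proof}
Write $\ell_j=\ell(\pa D_j)$, $s_j=m(D_j)$, $e_j=m(D_j\setminus\Om)$ and $m=m(\om)$. Lemma \ref{jordan}, and Theorem \ref{ThmB} applied to $\lambda h\le V$, give
\[
\ell_j^2\ge s_j(1-s_j),\qquad\ell_j^2\ge\frac\lambda{\rho_*}\int_{D_j}h\ge e_j .
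\]
In particular $\ell_0>0$, so we may assume $m>0$. Moreover
\[
s_0=m+\sum_{j\ge1}s_j,\qquad e_0=\sum_{j\ge1}e_j,\qquad m+s_j-e_j\le m(\Om)\le1\quad(j\ge1).
\]

\noindent\textbf{Case 1:} $s_0\le1$. Since $1-m=(1-s_0)+\sum_{j\ge1}s_j$, we have $I(m)\le\sum_{j\ge0}I(s_j)\le\sum_{j\ge0}\ell_j$. If the family is not empty, the first inequality is strict when $s_0<1$, and the second is strict when $s_0=1$.

\noindent\textbf{Case 2:} $s_j>1$ for some $j\ge1$. Then $\ell_j^2\ge e_j>m\ge I(m)^2$.

\noindent\textbf{Case 3:} $s_0>1$ and $s_j\le1$ for all $j\ge1$. Then $\ell_j^2\ge s_j(m-e_j)\ge ms_j-e_j$ for $j\ge1$. Adding these inequalities to $\ell_0^2\ge e_0$, we obtain
\[
\sum_{j\ge0}\ell_j^2\ge m(s_0-m)>m(1-m).
\]
The last assertion follows by summing over the components of $\om$.
\end{proof}

We turn to Green's functions. We say that a bounded $\eta\in H^1_0(\Om)$ \emph{has the value $c$ at the pole $q$} if $\eta=c$ a.e.\ on $\{G_q>T\}$ for some $T$. We fix cutoffs $\chi_\ve\in C_c^\infty(B_\ve(q))$ with $0\le\chi_\ve\le1$, $\chi_\ve=1$ near $q$, and $\|\nabla\chi_\ve\|_2\le\ve$.

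\begin{lemma}\label{flux}
If $\eta$ has the value $c$ at $q$, then $\int\nabla G_q\cdot\nabla\eta=c$.
\end{lemma}

\begin{proof}
The function $G_q$ is harmonic in $\Om\setminus\{q\}$. Away from $q$ it is bounded, hence of class $H^1$. Testing with $(1-\chi_\ve)\eta$ gives
\[
\int(1-\chi_\ve)\nabla G_q\cdot\nabla\eta=c\Big(1-\int\chi_\ve\,d\sigma_q\Big)+\int(\eta-c)\nabla G_q\cdot\nabla\chi_\ve .
\]
In both gradient terms we may replace $G_q$ by $\min(G_q,T)\in H^1$. Now let $\ve\to0$.
\end{proof}

\begin{proposition}\label{green}
Let $q\in\cP$ satisfy $\cD(q)\le0$, and put
\[
W=he^{\rho_*G_q},\qquad Q_0(\om)=\int_\om W,\qquad Q_1(\om)=\int_{\Om\setminus\om}W-\cD(q).
\]
If $\eta\in H^1_0(\Om)$, $0\le\eta\le1$, has the value $c\in\{0,1\}$ at $q$, then
\[
\int\sqrt W\,|\nabla\eta|\ge\int_0^1\sqrt{4\pi\theta\,Q_c(\{\eta>t\})}\,dt .
\]
\end{proposition}

\begin{proof}
Take $q=0$. For an open set $E\Subset\Om^*$ containing $0$, define the finite part
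\begin{equation}\label{fp}
\fp\int_EW=\lim_{\ve\to0}\Big(\int_{E\setminus B_\ve}W-\frac{\pi k(0)}{\theta\ve^{2\theta}}\Big)=-Q_1(E)+\int_{E\setminus\Om}h .
\end{equation}
For a smooth Jordan domain $D\Subset\Om^*$ with $0\notin\pa D$, put $L(D)=(\int_{\pa D}\sqrt W)^2/(4\pi\theta)$. Theorem \ref{ThmB} gives $L(D)\ge\int_Dh$, and also $L(D)\ge\int_DW$ if $0\notin D$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $0\in D$, then $L(D)\ge-\fp\int_DW$.}

Let $\psi:B_1\to D$ be conformal with $\psi(0)=0$. The pull-back of $W|dx|^2$ is $\tilde k|z|^{-2-2\theta}|dz|^2$, where $\tilde k=k(\psi)|\psi'|^2|z/\psi|^{2+2\theta}$ has subharmonic logarithm. Put $\ve=|\psi'(0)|r$, so that $\tilde k(0)r^{-2\theta}=k(0)\ve^{-2\theta}$. The mean value inequalities for $\sqrt{\tilde k}$ and $\tilde k$ give
\[
L(D)\ge\frac\pi\theta\tilde k(0),\qquad\int_{D\setminus\psi(B_r)}W\ge\frac{\pi k(0)}{\theta\ve^{2\theta}}-\frac\pi\theta\tilde k(0).
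\]
It remains to show that
\begin{equation}\label{inv}
\int k\,|x|^{-2-2\theta}\big(\mathbf 1_{\psi(B_r)}-\mathbf 1_{B_\ve}\big)\to0\qquad\text{as }r\to0 .
\end{equation}

Write $(\psi(z)/z)^{-\theta}=\sum c_nz^n$. Since $\Delta|x|^{-2\theta}=4\theta^2|x|^{-2-2\theta}$, Green's formula gives Prawitz's identity
\[
\int_{\R^2\setminus\psi(B_r)}|x|^{-2-2\theta}=\frac\pi{\theta^2}\sum_{n\ge0}(\theta-n)|c_n|^2r^{2n-2\theta}=\frac\pi{\theta\ve^{2\theta}}+o(1).
\]
Note that the term $n=1$ vanishes when $\theta=1$. This proves \eqref{inv} with $k(0)$ in place of $k$.

Let $\bar k(s)$ be the mean of $k$ on $\pa B_s$. It is nondecreasing, and $(\bar k(s)-k(0))s^{-1-2\theta}$ is integrable at $0$ because $\cD(0)<\infty$. Hence $\bar k(s)-k(0)=o(s^{2\theta})$. As $\sqrt k$ is subharmonic, the mean of $(\sqrt k-\sqrt{k(0)})^2$ on $\pa B_s$ is at most $\bar k(s)-k(0)$. So the mean of $|k-k(0)|$ is $o(s^\theta)$. The integrand in \eqref{inv} is supported in an annulus $\big||x|-\ve\big|\le C\ve^2$. Therefore $k-k(0)$ contributes $o(\ve^{1-\theta})$, and \eqref{inv} follows.

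\smallskip
\noindent\textbf{Step 2.} \emph{Smooth sets.} We claim that, for smooth open $\om$ and small $\ve$,
\begin{align}
\Big(\int_{\pa\om}\sqrt W\Big)^2&\ge4\pi\theta\,Q_0(\om)&&\text{if }\om\Subset\Om\setminus\{0\},\label{iso0}\\
\Big(\int_{\pa\om}\sqrt W\Big)^2&\ge4\pi\theta\Big(Q_1(\om)-\int_{B_\ve}h\Big)&&\text{if }0\in\om\Subset\Om\cup B_\ve.\label{iso1}
\end{align}
We may assume that $\om=D_0\setminus\bigcup_{j\ge1}\overline{D_j}$ is connected. Indeed, in \eqref{iso0} we can sum over the components, and in \eqref{iso1} we can keep only the component containing $0$.

Inequality \eqref{iso0} is clear if $0\notin D_0$. Otherwise $0\in D_j$ for some $j\ge1$. Then Step 1, \eqref{fp} and $\cD(0)\le0$ give
\[
L(D_j)\ge Q_1(D_j)-\int_{D_j}h\ge\int_\om W-L(D_0).
\]
In the case of \eqref{iso1} we have
\[
\sum_{j\ge0}L(D_j)\ge-\fp\int_{D_0}W+\sum_{j\ge1}\int_{D_j}W=-\fp\int_\om W,
\]
and we conclude by \eqref{fp}.

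\smallskip
\noindent\textbf{Step 3.} \emph{Approximation.} Let $\eta_n\in C_c^\infty(\Om)$ converge to $\eta$ in $H^1$ and a.e. Apply \eqref{iso0} or \eqref{iso1} to the regular superlevel sets of $\eta_n+\chi_\ve(c-\eta_n)$, and integrate over $0<t<1$. Then let $n\to\infty$, and afterwards $\ve\to0$, using Fatou's lemma on the right.

On the left, the first limit is allowed because $W$ is integrable on $\Om\cup B_\ve$ away from $0$. The second is allowed because $\chi_\ve(c-\eta)\to0$ in $H^1$, and this function vanishes outside $\{G_q\le T\}$, where $W\le Ch$.
\end{proof}

\section{Comparison, symmetrization and uniqueness}\label{sec3}

For a solution $u$ of \eqref{mfe} we put
\[
\xi=\frac\rho{\rho_*},\qquad\Phi(u)=(1-\xi)\int_\Om he^u .
\]
We also put $\Phi(\rho_*G_q)=-\cD(q)$.

\begin{proposition}\label{comp}
Let $u$ solve \eqref{mfe} with $\rho\le\rho_*$. Let $w$ be either
\begin{itemize}
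\item[(a)] a solution with parameter $\rho'\in[\rho,\rho_*]$, or
\item[(b)] the function $\rho_*G_q$, where $q\in\cP$ and $\cD(q)\le0$.
\end{itemize}
Then
\begin{equation}\label{mono}
\Phi(u)-\Phi(w)\ge2(1-\xi)\int_\Om h\,(e^u-e^w)^+ .
\end{equation}
If moreover $\rho=\rho_*$ and $w\ne u$, then $\Lambda(u)\le1$.
\end{proposition}

\begin{proof}
In case (a) let $\lambda',\xi'$ be the constants attached to $w$. In case (b) let $\lambda'=0$ and $\xi'=1$. Put $\vp=w-u$. Let $\om_t=\{\vp>t\}$ for $t>0$ and $\om_t=\{\vp<t\}$ for $t<0$, and define
\[
M(t)=\int_{\om_t}he^u,\qquad a=\frac{\lambda M}{\rho_*},\qquad P=(1-a)M .
\]
In case (a), define $N$, $b$, $Q$ in the same way with $w,\lambda'$ in place of $u,\lambda$. In case (b), put $b=0$, $Q=Q_0(\om_t)$ for $t<0$, and $b=1$, $Q=Q_1(\om_t)$ for $t>0$.

Test the equations with a truncation of $\vp$, using Lemma \ref{flux} in case (b). For $t_1<t_2$ of the same sign we obtain
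\begin{equation}\label{energy}
\int_{\{t_1<\vp<t_2\}}|\nabla\vp|^2=\rho_*\int_{t_1}^{t_2}f\,dt,\qquad f=\operatorname{sgn}(t)\,(b-a).
\end{equation}
In particular $f\ge0$. By Proposition \ref{bol} and Lemma \ref{slice} in case (a), and by Proposition \ref{green} in case (b),
\[
\int_{\{t_1<\vp<t_2\}}\sqrt{he^w}\,|\nabla\vp|\ge\int_{t_1}^{t_2}\sqrt{4\pi\theta\,Q}\,dt .
\]
The Cauchy--Schwarz inequality and differentiation yield
\begin{equation}\label{ode}
e^{-t}Q\le2f\,|M'|\qquad\text{for a.e.\ }t .
\end{equation}
Set $E=P-e^{-t}Q$. Since $dP=(1-2a)dM$ and $dQ=(1-2b)e^tdM$, on each of the two half-lines we have
\begin{equation}\label{dE}
dE=e^{-t}Q\,dt-2f\,|dM|\le0 .
\end{equation}
This also holds at the jumps of $M$. Indeed $-\Delta\vp=he^u(\lambda'e^\vp-\lambda)$ a.e.\ in $\Om$, and $\vp\in W^{2,s}_{\rm loc}$ away from the pole. So the only level that can have positive measure in $\Om$ is $t_0=\log(\lambda/\lambda')$, in case (a). There $a$ and $b$ have equal jumps, and the jump of $E$ is $2(b-a)$ times that of $M$.

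We have $E(t)\to0$ as $t\to\pm\infty$. The only case to check is $t\to+\infty$ in (b), where
\[
e^{-t}Q=\int_{\Om\cap\{\vp\le t\}}he^ue^{\vp-t}-e^{-t}\cD(q)\to0
\]
by dominated convergence. Therefore $E\ge0$ for $t>0$ and $E\le0$ for $t<0$.

Let $M_-$ and $M_0$ be the integrals of $he^u$ over $\{\vp<0\}$ and $\Om\cap\{\vp=0\}$, and let $N_-=\int_{\{\vp<0\}}he^w$. Recall that $M_0=0$ unless $\lambda=\lambda'$. Expanding the definitions gives
\begin{equation}\label{identity}
\Phi(u)-\Phi(w)=E(0^+)-E(0^-)+2f(0^+)M_0+2(1-\xi)M_--2(1-\xi')N_- .
\end{equation}
Since $\xi\le\xi'$, this proves \eqref{mono}.

Now let $\xi=\xi'=1$ and $w\ne u$. Then $\Phi(u)=0\le\Phi(w)$. So \eqref{dE} and \eqref{identity} force $E\equiv0$ and $f(0^+)M_0=0$. For $t\in\R$ put $m(t)=m(\Om\cap\{\vp>t\})$. In case (b) we have $f=1-m$. In case (a) the two total masses agree, so
\[
f(t)=\frac1{\rho_*}\int_{\Om\cap\{\vp>t\}}he^u(\lambda'e^\vp-\lambda).
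\]
In both cases $f$ is continuous on $\R$, and positive on the open interval between the essential infimum and supremum of $\vp$ on $\Om$. In case (a) this interval contains $t_0$.

The identities $E\equiv0$ and $f(0)M_0=0$, together with \eqref{dE}, say that
\[
2f\,dm+m(1-m)\,dt=0\qquad\text{on }\R .
\]
Hence $m$ is absolutely continuous. Consider $\eta=m(\vp)-m(0)$. By \eqref{energy},
\[
\int_\Om|\nabla\eta|^2=\rho_*\int_\R f\,(m')^2dt=\frac{\rho_*}2\int_0^1s(1-s)\,ds=\frac{\rho_*}{12}.
\]
The same computation, with $m'$ truncated in size and in support, shows that $\eta\in H^1_0(\Om)$. Finally, $m(\vp)$ is uniformly distributed on $[0,1]$ with respect to the probability measure $V\,dx/\rho_*$ on $\Om$. So $\int_\Om V(\eta-\bar\eta)^2=\rho_*/12$, and $\Lambda(u)\le1$.
\end{proof}

\begin{proposition}\label{gap}
Let $u$ solve \eqref{mfe} with $\rho\le\rho_*$. Then $\Lambda(u)\ge\Lambda_0(\xi)$. If $\Lambda(u)=1$, then $\rho=\rho_*$, and there is a minimizer $\eta$ such that $\eta-\bar\eta$ is uniformly distributed on $[-1,1]$ with respect to $V\,dx/\rho_*$ on $\Om$.
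\end{proposition}

\begin{proof}
Let $\eta\in H^1_0(\Om)$, and let $y$ be its decreasing rearrangement on $(0,\xi)$ with respect to $V\,dx/\rho_*$. Put $I_\xi(s)=I(\min(s,\xi-s))$. Since $\xi\le1$, we have $I_\xi(s)=\min(I(s),I(\xi-s))$. Apply Proposition \ref{bol} and Lemma \ref{slice} to $\eta$ and to $-\eta$, and then the Cauchy--Schwarz inequality. For $0<s_1<s_2<\xi$ this gives
\[
\frac{\rho_*}2\,\min_{[s_1,s_2]}I_\xi^2\;\frac{(y(s_1)-y(s_2))^2}{s_2-s_1}\le\int_{\{y(s_2)<\eta<y(s_1)\}}|\nabla\eta|^2 .
\]
So $y$ is locally absolutely continuous, and
\[
\int_\Om|\nabla\eta|^2\ge\frac{\rho_*}2\int_0^\xi I_\xi^2\,(y')^2\ge\rho_*\Lambda_0(\xi)\int_0^\xi\big(y-y(\xi/2)\big)^2\ge\Lambda_0(\xi)\int_\Om V(\eta-\bar\eta)^2 .
\]
The middle step is the Dirichlet eigenvalue inequality for the cap, used on each half of $(0,\xi)$. Indeed, if $4\pi s$ denotes the area of the polar cap through a point of the unit sphere, then $|\nabla s|^2=s(1-s)$.

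If $\Lambda(u)=1$, then $\xi=1$ and a minimizer gives equality throughout. On each half of $(0,1)$ the function $y-y(1/2)$ is then a multiple of the first eigenfunction $1-2s$. The two multiples agree, because equality in the last step means that $y(1/2)=\bar\eta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm1.2}(i) and \ref{Thm1.3}(i)]
Existence follows from \eqref{MT}. If $u,w$ are solutions for the same $\rho<\rho_*$, add \eqref{mono} to the inequality obtained by exchanging them. This gives $u=w$. The eigenvalue bound is Proposition \ref{gap}.

To see that it is optimal, let $h\equiv1$ and $\rho<8\pi$. Join two unit discs with disjoint closures by a straight symmetric tube whose width tends to $0$. The solutions are symmetric by uniqueness, and bounded in $H^1$ by \eqref{MT}. A weak limit solves \eqref{mfe} on each disc with parameter $\rho/2$, so it is the radial solution. For this solution $\frac12V|dx|^2$ is a spherical cap of area $\rho/4=2\pi\xi$. Taking for $\eta$ the first eigenfunctions of the two caps with opposite signs, we get $\limsup\Lambda\le\Lambda_0(\xi)$. At $\rho=8\pi$ the bound is attained on $\Om_\kappa$, as shown at the end of section \ref{sec4}.
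\end{proof}

\section{Degenerate solutions and the exceptional domains}\label{sec4}

We begin with the explicit solutions.

\begin{lemma}\label{explicit}
Let $p_+\ne p_-$ be poles of $\Om$, with Green's functions $G_\pm$. For $0<\tau<1$ put $\zeta_\tau=\frac12\log\frac{1-\tau}\tau$ and
\begin{gather*}
\zeta=2\pi(G_+-G_-),\qquad h_0=|\nabla\zeta|^2e^{-4\pi(G_++G_-)},\\
u_\tau=-2\log\big(\tau e^{-4\pi G_+}+(1-\tau)e^{-4\pi G_-}\big).
\end{gather*}
Then $u_\tau$ solves \eqref{mfe} with $h=h_0$ and $\rho=8\pi$, and
\begin{equation}\label{sech}
-\Delta u_\tau=8\tau(1-\tau)h_0e^{u_\tau}=\frac{2|\nabla\zeta|^2}{\cosh^2(\zeta+\zeta_\tau)} .
\end{equation}
If $\Psi:B_1\to\Om$ is a conformal bijection and $p_\pm=\Psi(\pm\kappa)$, then $h_0$ satisfies \eqref{exc}, and $u_\tau\circ\Psi$ is the right-hand side of \eqref{family}.
\end{lemma}

\begin{proof}
By Lemma \ref{flux}, for Borel functions $F\ge0$ we have
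\begin{equation}\label{push}
\int_\Om F(G_\pm)|\nabla G_\pm|^2=\int_0^\infty F,\qquad\int_\Om F(\zeta)|\nabla\zeta|^2=2\pi\int_\R F .
\end{equation}
So $1-e^{-4\pi G_\pm}\in H^1_0(\Om)$. Since $\min(G_+,G_-)$ is bounded, $u_\tau$ is bounded and belongs to $H^1_0(\Om)$. We can write
\[
u_\tau=4\pi(G_++G_-)-2\log\cosh(\zeta+\zeta_\tau)-\log\big(4\tau(1-\tau)\big).
\]
This gives \eqref{sech} in $\Om\setminus\{p_\pm\}$, and hence in $\Om$, because points have zero capacity. By \eqref{push} the total mass is $8\pi$.

For the last assertion, use $e^{-2\pi G_\pm\circ\Psi}=|\beta_\pm|$. It gives $h_0(\Psi)|\Psi'|^2=|\beta_+'\beta_--\beta_+\beta_-'|^2$, and
\[
\beta_+'\beta_--\beta_+\beta_-'=2\kappa(1-\kappa^2)\,g_\kappa' .\qedhere
\]
\end{proof}

Let us check that $g_\kappa$ is univalent. If $z^2=e^{it}$, then
\[
\operatorname{Re}\big((1-z^2)g_\kappa'(z)\big)=\frac{2(1-\kappa^4)\sin^2t}{|1-\kappa^2e^{it}|^4}\ge0 .
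\]
So this real part is positive in $B_1$. Thus the derivative of $g_\kappa\circ\tanh$ has positive real part on the strip $\artanh(B_1)$. The strip is convex, so $g_\kappa$ is injective. The cusps come from the simple zeros of $g_\kappa'$ at $\pm i$.

The main result of this section is that there are no other degenerate solutions.

\begin{proposition}\label{rigid}
Let $u$ solve \eqref{mfe} with $\rho=\rho_*$ and $\Lambda(u)=1$. Then $\alpha=0$ and $\Om$ is simply connected. Moreover there are $p_+\ne p_-$ in $\Om$ and $0<\tau<1$ such that $h$ is a constant multiple of $h_0$ and $u=u_\tau$. In particular $(\Om,h)$ is exceptional.
\end{proposition}

\begin{proof}
Let $\eta$ be the minimizer of Proposition \ref{gap}, and put $c=-\bar\eta$ and $\vp=\eta+c$. In $\Om$ the function $\vp$ is continuous, $|\vp|\le1$, and $-\Delta\vp=V\vp$. Let $\om_t=\{\vp>t\}$ for $t>c$ and $\om_t=\{\vp<t\}$ for $t<c$. For $|t|<1$ we have $I(m(\om_t))=\frac12\sqrt{1-t^2}$.

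\smallskip
\noindent\textbf{Step 1.} \emph{A harmonic function.} Put $F(t)=\sqrt{(1-t^2)/2}$. Proposition \ref{bol} and Lemma \ref{slice} give
\[
\int_\Om F(\vp)\sqrt V\,|\nabla\vp|\ge\frac{\rho_*}4\int_{-1}^1(1-t^2)\,dt=\frac{\rho_*}3 .
\]
On the other hand $\int_\Om|\nabla\vp|^2=\int_\Om V\vp^2=\rho_*/3$ and $\int_\Om VF(\vp)^2=\rho_*/3$. So equality holds in the Cauchy--Schwarz inequality, and
\begin{equation}\label{eik}
|\nabla\vp|^2=\tfrac12V(1-\vp^2)\qquad\text{a.e.\ in }\Om .
\end{equation}
Together with $-\Delta\vp=V\vp$, this shows that $\artanh\vp$ is harmonic in $\Om\cap\{|\vp|<1\}$. Its gradient is nonzero a.e., so its critical points are isolated. By \eqref{eik} and the coarea formula,
\begin{equation}\label{equal}
\ell(\Om\cap\{\vp=t\})=I(m(\om_t))\qquad\text{for a.e.\ }t\in(-1,1).
\end{equation}

We claim that $|c|<1$. Suppose that $c\le-1$. Since $V\ge\lambda h$, Lemma \ref{slice} with $X=h$ gives $(\int_{\{\vp=t\}}\sqrt V)^2\ge4\pi\theta\lambda\int_{\{\vp>t\}}h$ for a.e.\ $t\in(-1,1)$. This contradicts \eqref{equal} as $t\to-1$. The case $c\ge1$ is symmetric. We put $\zeta=\artanh\vp-\artanh c$.

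\smallskip
\noindent\textbf{Step 2.} \emph{For a.e.\ $t\in(-1,1)$, the set $\om_t$ is a smooth Jordan domain with closure in $\Om$.}

Choose $\eta_n\in C_c^\infty(\Om)$ with $\sum\|\eta_n-\eta\|_{H^1}<\infty$. For a.e.\ $t$, the set $\Gamma_t=\Om\cap\{\vp=t\}$ is a smooth one-dimensional manifold, closed in $\Om$. By the coarea formula, the $L^2$ function
\[
1+\sum_n\big(|\eta_n-\eta|+|\nabla(\eta_n-\eta)|\big)
\]
is integrable on $\Gamma_t$ for a.e.\ $t$. Then $\eta_n\to t-c\ne0$ uniformly on each component of $\Gamma_t$, as in Fuglede's lemma. So each component lies in the support of some $\eta_n$ and is compact. Thus $\Gamma_t$ is a disjoint union of smooth Jordan curves $\pa D_j$, locally finite in $\Om$ and of finite total length. Since $\Om^*$ is simply connected, $D_j\Subset\Om^*$.

We next decompose $\om_t$, in the manner of \cite{ACMM}. We have $\nabla\eta=0$ a.e.\ outside $\Om$. So the coarea formula in $BV(\R^2)$ shows that, for a.e.\ $t$, the distributional gradient of $\mathbf 1_{\om_t}$ is carried by $\Gamma_t$. Let $\epsilon_j=1$ if $\om_t$ lies on the inner side of $\pa D_j$, and $\epsilon_j=-1$ otherwise. Then
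\[
\mathbf 1_{\om_t}=\sum_j\epsilon_j\mathbf 1_{D_j}\qquad\text{a.e.},
\]
because the series converges in $BV$, and both sides have the same gradient and bounded support. Each $D_j$ lies in only finitely many others. Evaluating the identity on the two sides of $\pa D_j$, we see that the outermost $D_j$ have sign $+1$ and that the signs alternate with the depth of nesting.

Hence, up to a null set, $\om_t$ is a disjoint union of sets of the form considered in Proposition \ref{bol}, with each curve used once. By \eqref{equal}, the strict subadditivity of $I$ and the strict inequality in that proposition, there is only one curve. Its interior lies in $\Om$ by \eqref{inside}, and therefore equals $\om_t$.

\smallskip
\noindent\textbf{Step 3.} \emph{The form of $h$ and $u$.} By Step 2, the set $\{\vp=1\}$ is a decreasing intersection of closed Jordan domains, so it is a continuum. It is also polar, because $\zeta$ is superharmonic near it and equals $+\infty$ on it. Hence it is a single point $p_+\in\Om$. In the same way $\{\vp=-1\}=\{p_-\}$. For a.e.\ $t\in(c,1)$,
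\[
\int_{\Gamma_t}|\nabla\zeta|=\frac1{1-t^2}\int_{\om_t}V\vp=\frac{\rho_*}4=2\pi\theta,
\]
and the flux around $p_-$ is the same. By B\^ocher's theorem, $\zeta-2\pi\theta(G_+-G_-)$ is harmonic in $\Om$. It belongs to $H^1_0(\Om)$, so it vanishes.

Now \eqref{eik} reads
\[
V=\frac{2|\nabla\zeta|^2}{\cosh^2(\zeta+\artanh c)} .
\]
Since $u$ is bounded, this gives $\log h=-2\alpha\log|x-p_\pm|+O(1)$ near $p_\pm$. So $\nu$ has an atom of mass $4\pi\alpha$ at each of the two points. Its total mass is $4\pi\alpha$, and therefore $\alpha=0$.

Choose $\tau$ with $\zeta_\tau=\artanh c$. By \eqref{sech} we have $-\Delta u_\tau=V$. Hence $u=u_\tau$ and $\lambda h=8\tau(1-\tau)h_0$ in $\Om$.

\smallskip
\noindent\textbf{Step 4.} \emph{The domain is simply connected.} Let $U_\pm=\{\pm\zeta>0\}$ and $\Gamma=\Om\cap\{\zeta=0\}$. The Jordan domains of Step 2 exhaust $U_\pm$. On each of them, $\pm\zeta/2\pi$ differs from the Green's function with pole $p_\pm$ by a constant. Hence $e^{\mp\zeta}$ is the modulus of a conformal map of $U_\pm$ onto $B_1$, under which the gradient lines of $\zeta$ become radii.

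The set $\Gamma$ is not empty, because $\Om$ is connected. It contains no critical point of $\zeta$. Indeed, at such a point at least four sectors of alternating sign would meet. By the Jordan curve theorem this is impossible when $U_+$ and $U_-$ are both connected.

Let $x_1\ne x_2$ be points of $\Gamma$. The gradient lines through them run from $p_-$ to $p_+$ and together form a Jordan curve in $\Om$. Remove the set $\{|\zeta|\ge1\}$ from its interior. What remains is a curvilinear quadrilateral $S\Subset\Om^*\setminus\{p_\pm\}$, with $\pa S\subset\Om$ and four right interior angles.

On each side of $S$ the field $\nabla\zeta$ is either tangent or normal. So the variation of its argument along $\pa S$ equals the total turning of the four sides, which is $2\pi-4\cdot\frac\pi2=0$. By the Cauchy--Riemann equations, $\log|\nabla\zeta|$ has zero flux through $\pa S$. By Step 3, near $\pa S$ we have
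\[
2\log|\nabla\zeta|=\log h+4\pi G_++4\pi G_-+\text{const}.
\]
The three functions on the right are subharmonic near $\overline S$, and their total flux is zero. So all of them are harmonic in $S$. In particular $G_+>0$ in $S$, and \eqref{inside} gives $S\subset\Om$.

Therefore $\Gamma\cap\overline S$ is a compact one-dimensional manifold whose boundary is $\{x_1,x_2\}$, and so it joins $x_1$ to $x_2$. Thus $\Gamma$ is connected. The surfaces with boundary $U_+\cup\Gamma$ and $U_-\cup\Gamma$ are simply connected and meet along $\Gamma$. By van Kampen's theorem, $\Om$ is simply connected.

Finally, choose a conformal map $\Psi$ and $\kappa\in(0,1)$ with $\Psi(\pm\kappa)=p_\pm$. Lemma \ref{explicit} shows that $(\Om,h)$ is exceptional.
\end{proof}

Suppose now that $(\Om,h)$ is exceptional. By Lemma \ref{explicit}, the functions $u_\tau$ with $p_\pm=\Psi(\pm\kappa)$ are distinct solutions at $\rho=8\pi$. By Propositions \ref{comp} and \ref{gap}, every solution at $8\pi$ then has $\Lambda=1$. By Proposition \ref{rigid}, it has the form $u_\tau$ for some pair of points.

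This pair is determined by $h$. Indeed, in the coordinate $z=\Psi^{-1}$ we have $h|dx|^2=C|g_\kappa'\,dz|^2$, and the points of the pair are the reflections in $\pa B_1$ of the two poles of the rational differential $g_\kappa'\,dz$. This description is invariant under automorphisms of $B_1$. We have thus proved Theorem \ref{Thm1.2}(iii), except for the value of $\cD$.

\section{Existence of a solution at $\rho=\rho_*$}\label{sec5}

\begin{proposition}\label{blow}
Let $u_n$ solve \eqref{mfe} with $\rho_n\le\rho_*$ and $\rho_n\to\rho_*$. Suppose that $\int_\Om he^{u_n}\to\infty$ and $\Phi(u_n)\to\Phi_*\in[0,\infty)$. Then, along a subsequence, $u_n\to\rho_*G_q$ in $L^1$ for some $q\in\cP$, and $\cD(q)\le-\Phi_*$.
\end{proposition}

\begin{proof}
We have $\lambda_n\to0$ and $-\Delta u_n=V_n\mathbf 1_\Om-\sigma_n$ in $\R^2$. Along a subsequence, $V_n\mathbf 1_\Om\rightharpoonup\mu$ and $\sigma_n\rightharpoonup\sigma$ as measures, and $u_n\to w$ in $L^1$ and a.e., where $-\Delta w=\mu-\sigma$. Since $\int|\nabla\min(u_n,t)|^2\le\rho_*t$, we have $\min(w,t)\in H^1_0(\Om)$ for all $t>0$.

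\smallskip
\noindent\textbf{Step 1.} \emph{We have $\mu(\Om^*)>0$.} Suppose not. Let $\chi\in H^1_0(\Om^*)$ solve $-\Delta\chi=1$. Since $\Om^*$ is simply connected, $\chi$ is continuous on $\R^2$ and vanishes outside $\Om^*$. By \eqref{sub}, $\int u_n\le\int_\Om V_n\chi\to0$. Hence $\int_{\{u_n>1\}}h\to0$.

For $1<t<2$, the quantity $m_n(t)=\rho_*^{-1}\int_{\{u_n>t\}}V_n$ tends to $1$ uniformly, and
\[
1-m_n(t)\ge\frac{\lambda_n}{\rho_*}\int_{\Om\cap\{u_n\le1\}}h\ge c\,\lambda_n
\]
for some $c>0$. Proposition \ref{bol} and Lemma \ref{slice} then give
\[
\int_{\{1<u_n<2\}}\sqrt{V_n}\,|\nabla u_n|\ge c'\sqrt{\lambda_n}.
\]
But by the Cauchy--Schwarz inequality the left-hand side is at most $(\rho_*e^2\lambda_n\int_{\{u_n>1\}}h)^{1/2}=o(\sqrt{\lambda_n})$. This is a contradiction.

\smallskip
\noindent\textbf{Step 2.} \emph{Concentration at one point.} With $d=\operatorname{diam}\Om^*$ we have
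\[
0\le u_n(x)\le\frac1{2\pi}\int_\Om\log\frac d{|x-y|}\,V_n(y)\,dy,\qquad x\in\Om^* .
\]
Let $y\in\Om^*$ be a point where $\mu(\{y\})$ is below a small constant depending only on $\alpha$. By the Brezis--Merle estimate, $he^{u_n}$ is bounded in $L^p$ near $y$ for some $p>1$. So, near $y$, we have $V_n\to0$ in $L^p$, $\mu=0$, and $u_n$ is uniformly bounded. Hence the restriction of $\mu$ to $\Om^*$ is a finite sum of atoms. By Step 1 there is at least one atom $q$.

Write $B_r=B_r(q)$, with $r$ small, and put $W=he^w$ and $M_n=\int_{B_r}V_n$. Then $M_n\to\mu(\{q\})$. Lemma \ref{jordan} gives
\begin{equation}\label{ball}
2\Big(\int_{\pa B_r}\sqrt{he^{u_n}}\Big)^2\ge\frac{M_n}{\lambda_n}\big(8\pi-2\nu(B_r)-M_n\big).
\end{equation}
For a.e.\ $r$ the left-hand side converges to $2(\int_{\pa B_r}\sqrt W)^2<\infty$. Since $\lambda_n\to0$, it follows that
\[
8\pi-2\nu(B_r)\le\mu(\{q\})\le\rho_*=8\pi-2\nu(\Om^*).
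\]
Therefore $\mu=\rho_*\delta_q$ and $\nu=4\pi\alpha\delta_q$. Consequently $W=k|x-q|^{-2-2\theta}$, where
\[
k=h\,|x-q|^{2\alpha}\exp\Big(\frac1{2\pi}\int\log|x-y|\,d\sigma(y)\Big)
\]
has subharmonic logarithm.

\smallskip
\noindent\textbf{Step 3.} \emph{The bound on $\cD$.} Put
\[
F(r)=\Phi_*+\int_{\Om\setminus B_r}W-\int_{B_r\setminus\Om}h .
\]
We have
\[
\frac{\rho_*-M_n}{\lambda_n}=\frac{\rho_*}{\rho_n}\Phi(u_n)+\int_{\Om\setminus B_r}he^{u_n}-\int_{B_r\setminus\Om}h .
\]
By \eqref{ball} and Fatou's lemma, $F$ is finite, and for a.e.\ small $r$
\[
8\pi\theta\,F(r)\le2\Big(\int_{\pa B_r}\sqrt W\Big)^2\le4\pi r\int_{\pa B_r}W=-4\pi rF'(r).
\]
So $r^{2\theta}F(r)$ is nonincreasing. Its limit as $r\to0$ is $\pi k(q)/\theta$. Hence, for small $r$,
\[
0<F(r)\le\frac{\pi k(q)}{\theta\,r^{2\theta}} .
\]
In particular $k(q)>0$, which forces $\sigma(\{q\})=0$. Thus $w/\rho_*$ satisfies \eqref{pole}, so that $q\in\cP$ and $w=\rho_*G_q$. Letting $r\to0$ in the last inequality gives $\cD(q)\le-\Phi_*$.
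\end{proof}

\begin{proof}[End of the proof of Theorems \ref{Thm1.2} and \ref{Thm1.3}]
By Proposition \ref{comp}, the function $\rho\mapsto\Phi(u_\rho)$ is nonincreasing, and its limit $\Phi_*$ at $\rho_*$ is at least $\max\{0,-\inf_\cP\cD\}$. There are two possibilities as $\rho\nearrow\rho_*$.

Suppose first that $\int_\Om he^{u_\rho}$ is bounded along a sequence. Then $\Phi_*=0$. Since $u_\rho$ minimizes $J_\rho$, we have $J_\rho(u_\rho)\le J_\rho(0)$, so the sequence is bounded in $H^1_0(\Om)$. A weak limit solves \eqref{mfe} at $\rho_*$.

Otherwise $\int_\Om he^{u_\rho}\to\infty$, and Proposition \ref{blow} gives $q\in\cP$ with $\cD(q)\le-\Phi_*\le0$.

In both cases we obtain the limit in Theorem \ref{Thm1.3}(ii). We also see that a solution exists at $\rho_*$ whenever $\cD>0$ on $\cP$.

Next, let $u$ be a solution at $\rho_*$ for a pair that is not exceptional. By Propositions \ref{gap} and \ref{rigid} we have $\Lambda(u)>1$. So Proposition \ref{comp} excludes both a second solution and a point $q\in\cP$ with $\cD(q)\le0$. This proves Theorem \ref{Thm1.2}(ii).

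Finally, let the pair be exceptional. As $\tau\to1$ or $\tau\to0$, we have $u_\tau\to8\pi G_\pm$, and $\int_\Om he^{u_\tau}\to\infty$ by \eqref{sech}. Proposition \ref{blow} gives $\cD(p_\pm)\le0$. Then \eqref{mono}, with $u=u_\tau$ and $w=8\pi G_\pm$, gives $\cD(p_\pm)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1.4}]
By Theorem \ref{Thm1.2} there is $q\in\cP$ with $\cD(q)\le0$. Necessarily $k(q)>0$, so $R(q)>0$. Let $p\in\cP$ satisfy $p\ne q$ and $R(p)>0$. We show that $R(p)<R(q)$, which also gives the uniqueness of $q$.

Put $W=he^{8\pi G_q}$, $\vp=8\pi(G_q-G_p)$ and $N(t)=\int_{\Om\cap\{\vp<t\}}W$. Lemma \ref{flux} and Proposition \ref{green} give, for all $t_1<t_2$,
\begin{equation}\label{two}
\int_{\{t_1<\vp<t_2\}}|\nabla\vp|^2=8\pi(t_2-t_1),\qquad
\int_{\{t_1<\vp<t_2\}}\sqrt W\,|\nabla\vp|\ge\int_{t_1}^{t_2}\sqrt{4\pi N}\,dt .
\end{equation}
Hence $N\le2N'$ a.e., and $e^{-t/2}N(t)$ is nondecreasing.

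We compute its limits. Since $G_p=0$ $\sigma_q$-a.e., we have $\widetilde G_q(p)=\int\widetilde G_p\,d\sigma_q$, which is symmetric in $p$ and $q$ by Fubini's theorem. So $G_q(p)=G_p(q)$, and we call this number $G$. Recall also that if $v$ is subharmonic and $v(x_0)>-\infty$, then $v(x_0+r\,\cdot)\to v(x_0)$ in $L^1_{\rm loc}$ as $r\to0$.

As $t\to+\infty$, rescale by $x=q+ry$ with $r^{-4}=e^{t+8\pi(G-\gamma(q))}$. The set $\{\vp<t\}$ converges locally in measure to $\{|y|>1\}$. Near $q$ we have $W\le C\min(e^t,|x-q|^{-4})$ on this set. By dominated convergence, $r^2N(t)\to\pi k(q)$.

As $t\to-\infty$, rescale by $x=p+ry$ with $r^4=e^{t+8\pi(\gamma(p)-G)}$. The set $\{\vp<t\}$ stays bounded and converges in measure to $\{|y|<1\}$. So $r^{-2}N(t)\to\pi W(p)$. Altogether,
\[
\pi e^{4\pi G}R(p)=\lim_{t\to-\infty}e^{-t/2}N(t)\le\lim_{t\to+\infty}e^{-t/2}N(t)=\pi e^{4\pi G}R(q).
\]

Suppose that equality holds. Then $N=Ce^{t/2}$. By \eqref{two}, the functions $|\nabla\vp|$ and $\sqrt We^{-\vp/4}$ give equality in the Cauchy--Schwarz inequality on every set $\Om\cap\{t_1<\vp<t_2\}$. Hence $|\nabla\vp|^2$ is a constant multiple of $he^{4\pi(G_q+G_p)}$ in $\Om$. Lemma \ref{explicit} then produces solutions at $8\pi$, contrary to the hypothesis. So $R(p)<R(q)$.

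Finally, repeat the argument with $\vp=8\pi G_q$ and $t>0$. It gives $N(t)\le\pi R(q)e^{t/2}$. Since $N(0^+)=0$, we conclude that
\[
\int_\Om h=\int_0^\infty e^{-t}\,dN=\int_0^\infty e^{-t}N(t)\,dt<2\pi R(q).\qedhere
\]
\end{proof}

\end{document}
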